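\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{res}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\title{\bf Optimal emulation and history matching for computer models with moving features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many computer models produce fields with sharp features, such as fronts or cloud layers, whose positions depend on the inputs. We ask how many runs are needed to emulate and calibrate such a model when nothing is known about the motion except its smoothness. The output is taken to be a sum of rough patterns, each carried by its own unknown warp, and the patterns may cross. We construct an emulator whose uniform error, from $n$ random runs in $d$ inputs, is of order $(\log n/n)^{\gamma/d}$. The exponent $\gamma$ can be arbitrarily large even when the fields are discontinuous. This rate is optimal for random designs, and optimal up to the logarithm among all designs. With Gaussian output noise the emulator attains the minimax rate $(\log n/n)^{\gamma/(2\gamma+d)}$. Basis emulators, linear emulators and lattice designs are all limited to rates that do not improve with smoothness. The proof rests on a Remez-type inequality for sums of warped patterns, which we derive from the Noetherian property of nilpotent group rings. We then give a history matching procedure for arbitrary feature criteria that never rules out an acceptable input. When the warps are smooth enough, its cost is within a squared logarithm of the best possible for each individual simulator.
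\end{abstract}

\noindent{\it Keywords:} History Matching, Emulation, Kolmogorov Barrier, Minimax Rates.

\section{Introduction}

To calibrate a computer model is to find the inputs at which its output is compatible with observations \citep{koh}. When runs are expensive, this is done through an emulator fitted to a limited ensemble. History matching \citep{craig,vernon} uses the emulator to discard inputs, places the next wave of runs among those that are Not Ruled Out Yet (NROY), and repeats. If the output is a field, the usual emulators either treat each grid cell separately \citep{gu} or project onto principal components \citep{higdon}.

Both approaches struggle when the inputs move a sharp feature, because an average of two displaced fronts is not a front. \citet{xu} met this problem when tuning boundary-layer clouds in a climate model. They compared fields in the feature space of a kernel and emulated kernel principal components, and they left open how to recover a field from such an emulator. Other authors align the outputs before calibrating \citep{kleiber,guan,francom}.

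In model reduction the same difficulty is called the Kolmogorov barrier \citep{ohlberger,hesthaven}. The work closest to ours is that of \citet{welper,welperhp}. It proves high-order error bounds given a transformation that aligns the jumps, or an accurate approximation to one, and in practice finds the transformation by minimising a training error. The shifted proper orthogonal decomposition \citep{reiss} writes the output as a sum of several transported components, which is the model we adopt. Recent methods learn such representations from data \citep{zorawski,dhar}. We know of no result that gives a high-order rate at new inputs, in terms of the number of runs, when the motions are learned from those runs. The obstacle is that the motions are not identifiable, and a wrong motion can reproduce every run exactly.

In this paper we obtain the optimal rate, with no identifiability or separation assumption. The emulator returns a field, so it can be used with any criterion for comparing features. Section~\ref{sec:model} sets out the model and the limits of standard methods. Section~\ref{sec:emulator} presents the emulator, the main result (Theorem~\ref{thm:main}) and matching lower bounds. Section~\ref{sec:hm} treats history matching, and Section~\ref{sec:discussion} is a discussion. All proofs are in the Appendix.

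\section{Emulating output with moving features}\label{sec:model}

\subsection{Layered simulators}

Let $\X=[0,1]^d$ be the input space. Outputs are real fields on the torus $\T=\R^m/\Z^m$, so a simulator is a map $f:\X\to H=L^2(\T)$. We write $\|\cdot\|$ for the norm of $H$. For $0<\beta\le1$, spatial regularity is measured by
\[
\|b\|_\beta=\|b\|+\sup_{v\in\R^m\setminus\{0\}}|v|^{-\beta}\|b(\cdot+v)-b\|.
\]
Bounded fields of bounded variation, including those with sharp fronts, have $\|b\|_{1/2}<\infty$.

Fix integers $K\ge1$, $r\ge1$, $s\ge2$ and a number $L\ge1$. A \emph{warp} is a family of diffeomorphisms $\sigma_x(y)=y+\xi(x,y)$ of $\T$ with $L$-Lipschitz inverses, where $\xi:\X\times\T\to\R^m$ has continuous partial derivatives of orders $0,\dots,s$ bounded by $L$. An \emph{amplitude} of size $M$ is a map $a\in C^r(\X;H)$ such that $\|a(x)\|_\beta\le M$ and $\|\partial^\alpha a(x)\|\le M$ for all $x$ and $|\alpha|\le r$. The class $\F(M)$ consists of all simulators
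\begin{equation}\label{model}
f(x)=\sum_{k=1}^K a_k(x)\circ\sigma_{k,x},
\end{equation}
where the $\sigma_k$ are warps and the $a_k$ are amplitudes of size $M$. We call the summands \emph{layers}, and set
\[
\F=\F(1),\qquad \gamma=\min(r,\beta s).
\]

The layers may change shape, overlap, cross or cancel. For example, the solution at a fixed time of a linear transport equation, with rough initial data and a velocity depending smoothly on $x$, is one layer. As a map into $H$, a member of $\F$ need only be H\"older continuous of order $\beta$, however large $r$ and $s$ are.

We observe only the fields $f(x_i)$, and never the layers or the warps. The \emph{error} of an emulator $\hat f$ is $\sup_{x\in\X}\|\hat f(x)-f(x)\|$. Constants $c,C>0$ may depend on $d,m,K,r,s,\beta,L$ and on the tuning constants $p,\Lambda$ introduced below.

\subsection{Standard emulators and designs}

Consider a striped pattern of period $1/J$ that is translated by $x_1$. If the design only uses multiples of $1/J$ for $x_1$, then every run looks the same, and the pattern appears to be at rest. This example and its variants limit the standard methods.

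\begin{theorem}\label{thm:standard}
\begin{enumerate}
\item[(a)] For each $n$ there is an $f\in\F$ such that $\sup_x\dist(f(x),V)\ge cn^{-\beta/\min(d,m)}$ for every subspace $V\subset H$ of dimension at most $n$.
\item[(b)] Let $\delta>0$ and let $n$ be large. For any fixed design of size $n$, an emulator whose predictions are affine functions of the outputs has worst-case error at least $c_\delta n^{-(1+\delta)\beta/d}$ over $\F$.
\item[(c)] If the first coordinates of the design points lie in a translate of $J^{-1}\Z$, for an integer $J\ge 1$, then every emulator has worst-case error at least $cJ^{-\beta}$ over $\F$.
\end{enumerate}
\end{theorem}

The proof is in \ref{pf:standard}. None of these bounds improves with $r$ or $s$. Part (a) is the familiar barrier \citep{ohlberger}, and it covers principal component emulators. It also covers kernel principal components for a fixed mixture kernel of \citet{xu} with a bounded weight operator and a positive linear part, since the feature map then contains a linear copy of the field. Part (b) covers cell by cell Gaussian processes with fixed covariances. Part (c) covers regular grids and Latin hypercubes with equally spaced levels, whatever method is used to analyse them.

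\section{Emulation with warped kernels}\label{sec:emulator}

\subsection{Selecting the kernel}\label{sec:construction}

Choose an integer $p\ge\max(r,s)$ and a constant $\Lambda$ that is sufficiently large in terms of $d,m,p,L$. Let $h$ be the reciprocal of an integer. Partition $\X$ into cubic \emph{cells} of side $h$, and call the points of $h\Z^m/\Z^m$ \emph{sites}. We make a separate fit for each cell $B$, with lowest corner $x_0$, and each site $y_0$. Below, $y-y_0$ denotes a shortest representative in $\R^m$.

Let $\chi$ be a smooth cutoff equal to $1$ on $\{|v|\le1/8\}$ and to $0$ on $\{|v|\ge1/4\}$. The candidate warps are
\begin{equation}\label{dictionary}
\sigma^\theta_x(y)=y+\chi(y-y_0)\sum_{|\alpha|\ge1,\ |\alpha|+|\nu|<p}\theta_{\alpha\nu}(x-x_0)^\alpha(y-y_0)^\nu,
\end{equation}
where each $\theta_{\alpha\nu}$ lies in $(h^p\Z\cap[-\Lambda,\Lambda])^m$. Let $\Theta$ be the finite set of these $\theta$. The candidate amplitudes are
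\[
q_k(x)=\sum_{|\alpha|<p}\Big(\frac{x-x_0}{h}\Big)^\alpha q_{k\alpha},
\]
where each $q_{k\alpha}$ is a trigonometric polynomial on $\T$ with frequencies of norm at most $h^{-p}$. An \emph{$R$-layer candidate} is a choice of $\theta\in\Theta^R$ and of coefficients $q=(q_{k\alpha})$, and it represents
\[
G(x)=\sum_{k=1}^R q_k(x)\circ\sigma^{\theta_k}_x.
\]
We set $|q|^2=\sum_{k,\alpha}\|q_{k\alpha}\|^2$ and
\[
w(y)=\Big(1+\frac{|y-y_0|}{h}\Big)^{-(m+2p+1)},\qquad \|u\|_w^2=\int_\T u^2w,\qquad \lambda=h^{2p+m}.
\]

Suppose that $B$ contains the runs $x_1,\dots,x_N$, with outputs $Y_1,\dots,Y_N$. Let $\hat G$ be a $K$-layer candidate that minimises
\begin{equation}\label{fit}
\frac1N\sum_{i=1}^N\|Y_i-G(x_i)\|_w^2+\lambda|q|^2.
\end{equation}
For $x\in B$, the emulator $\hat f(x)$ is defined to equal $\hat G(x)$ on the box $y_0+[0,h)^m$.

For fixed $\theta$, the minimiser of \eqref{fit} is the posterior mean of a Gaussian process whose covariance is a sum of $K$ warped kernels. Minimising over $\theta$ is therefore a local selection of the kernel. The whole construction requires at most $h^{-C}$ ridge regressions, each with at most $h^{-C}$ unknowns.

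\subsection{Accuracy}

The difference of two $K$-layer candidates is a $2K$-layer candidate. Our key step is to show that such a difference cannot be large at one input while being small at most others. This is not a matter of smoothness, since a candidate can oscillate more and more often across its cell as $h\to0$.

\begin{res}\label{res:remez}
There are constants $C_0$ and $h_0$ such that, for $h\le h_0$, every $2K$-layer candidate satisfies
\begin{equation}\label{remez}
\sup_{x\in B}\|G(x)\|_w^2\le C_0\Big(h^{-d}\int_B\|G(x)\|_w^2\,dx+\lambda|q|^2\Big).
\end{equation}
\end{res}

The proof is in \ref{pf:remez}. For exponential sums, frequency-independent inequalities of this type are due to Tur\'an and \citet{nazarov}. For layers moving at constant velocities, \citet{shizawa} used the fact that the product of the transport operators annihilates the sum. That argument needs the operators to commute, and it fails for general warps. We use instead that the warps generate a nilpotent group up to an error of any prescribed order in $h$. A theorem of \citet{hall} then supplies a common annihilator.

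Call $x_1,\dots,x_N\in B$ a \emph{norming design} if, for every site and every $2K$-layer candidate,
\begin{equation}\label{norming}
\sup_{x\in B}\|G(x)\|_w^2\le2C_0\,\mathcal Q(G),\qquad
\mathcal Q(G)=\frac1N\sum_{i=1}^N\|G(x_i)\|_w^2+\lambda|q|^2.
\end{equation}
This property does not involve the simulator.

\begin{res}\label{res:norming}
There is a constant $C_1$ such that, for $h\le h_0$, $0<\delta<1$ and $N\ge C_1\log(1/(h\delta))$, a sample of $N$ independent uniform points in $B$ is norming with probability at least $1-\delta$.
\end{res}

The proof is in \ref{pf:norming}. It follows the approach of \citet{cohen} to random least squares, combined with a union bound over nonlinear parameters as in \citet{chen}.

For any map $f:\X\to H$, define the best local approximation error by
\[
\mathcal E_B(f)^2=\inf\ \sup_{x\in B}\ \sum_{y_0}\Big(\|f(x)-G_{y_0}(x)\|_{w_{y_0}}^2+\lambda|q_{y_0}|^2\Big).
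\]
The infimum is over all choices of one $K$-layer candidate $G_{y_0}$ at each site. It is what could be achieved with full knowledge of $f$.

\begin{theorem}\label{thm:main}
There is a constant $A$ for which the following holds. Let $n\ge3$ and $(A\log n/n)^{1/d}\le h\le h_0$. Let $x_1,\dots,x_n$ be independent and uniform on $\X$, and let $Y_i=f(x_i)+\varepsilon_i$. Here the $\varepsilon_i$ are independent centred Gaussian elements of $H$, independent of the design, with $\E\|\varepsilon_i\|^2\le\varsigma^2$; the case $\varsigma=0$ is allowed. With probability at least $1-1/n$, simultaneously for every map $f:\X\to H$ and every cell $B$,
\begin{equation}\label{oracle}
\sup_{x\in B}\|\hat f(x)-f(x)\|\le C\Big(\mathcal E_B(f)+\varsigma\sqrt{\frac{\log n}{nh^d}}\Big).
\end{equation}
Moreover, $\mathcal E_B(f)\le CMh^\gamma$ for every $f\in\F(M)$. Hence, for large $n$ and a suitable $h$, the error over $\F(M)$ is at most
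\[
CM\Big(\frac{\log n}{n}\Big)^{\gamma/d}\quad\text{if }\varsigma=0,\qquad\text{and}\qquad
C(M+\varsigma)\Big(\frac{\log n}{n}\Big)^{\gamma/(2\gamma+d)}\quad\text{in general.}
\]
\end{theorem}

The proof is in \ref{pf:main}. For a deterministic simulator we take $h$ as small as the theorem permits. The emulator then attains its rate without knowing $M$, $\beta$, $r$ or $s$, provided that $r,s\le p$. The guarantee extends to imperfect outputs, and to any other algorithm that succeeds in fitting the model \eqref{model}.

\begin{corollary}\label{cor}
Let $\varsigma=0$. On the event of Theorem~\ref{thm:main}, the following hold for all $f,g\in\F(M)$ and $\eta\ge0$.
\begin{enumerate}
\item[(a)] If the outputs are altered by arbitrary errors of norm at most $\eta$, then the error of $\hat f$ is at most $C(Mh^\gamma+\eta)$.
\item[(b)] If $\max_i\|g(x_i)-f(x_i)\|\le\eta$, then $\sup_x\|g(x)-f(x)\|\le C(Mh^\gamma+\eta)$.
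\end{enumerate}
\end{corollary}

Thus, on a random design, every layered model that fits the runs predicts well, even if its layers and warps are not the true ones.

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] Any procedure that makes at most $n$ noiseless runs, even a sequential and randomised one, has worst-case expected error at least $cn^{-\gamma/d}$ over $\F$. For $n$ independent uniform inputs, with probability tending to one, every emulator has worst-case error at least $c(\log n/n)^{\gamma/d}$.
\item[(b)] Fix $\varsigma>0$. For large $n$ there is a Gaussian noise law with $\E\|\varepsilon_i\|^2=\varsigma^2$ under which, for every design chosen in advance, every emulator has worst-case expected error at least $c_\varsigma(\log n/n)^{\gamma/(2\gamma+d)}$ over $\F$.
\item[(c)] Suppose that $\beta<r\le\beta s$, fix $\kappa\ge1$, and let $\eta$ be small. Suppose that an emulator on a fixed design of size $n$ has error at most $\kappa\eta$ for all $f\in\F$ and all output errors of norm at most $\eta$. Then $n\ge c_\kappa\,\eta^{-d/\gamma}\log(1/\eta)$.
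\end{enumerate}
\end{theorem}

The proof is in \ref{pf:lower}. Parts (a) and (b) use standard perturbation arguments \citep{stone}. When $\gamma=r$ they need no motion at all, so in these settings unknown motion does not change the rate. Part (c) matches Corollary~\ref{cor}(a). With known warps and $K=1$, local interpolation would need only $O(\eta^{-d/\gamma})$ runs. The logarithm in (c) is therefore a cost of not knowing the motion, and no fixed design avoids it.

\section{History matching to features}\label{sec:hm}

\subsection{Acceptable and unacceptable fields}

\citet{xu} describe the target of calibration through an expert's division of outputs into acceptable and unacceptable ones. Accordingly, let $\mathcal A,\mathcal U\subset H$ be any nonempty sets with $\dist(\mathcal A,\mathcal U)\ge\epsilon$, where $0<\epsilon\le1/2$. We call an NROY space \emph{valid} if it contains $f^{-1}(\mathcal A)$ and is disjoint from $f^{-1}(\mathcal U)$.

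For example, any $1$-Lipschitz implausibility $\mathcal I$ and threshold $T$ give the sets $\mathcal A=\{\mathcal I\le T\}$ and $\mathcal U=\{\mathcal I\ge T+\epsilon\}$. If $z$ is the observed field, we may take $\mathcal I(u)=\|\phi(u)-\phi(z)\|$ for a $1$-Lipschitz feature map $\phi$. We may also take $\mathcal I(u)=\inf_\tau\|u-z\circ\tau\|$, where $\tau$ ranges over the displacements that the modeller is willing to ignore.

\subsection{Refocusing}

Let $f\in\F(M)$ be deterministic, with $M$ known. By Result~\ref{res:norming}, a cell of side $2^{-j}\le h_0$ has a norming design with at most $Cj$ points. By Lemmas~\ref{lem:oracle} and \ref{lem:approx} of the Appendix, the emulator on that cell then has error at most $e_j=CM2^{-j\gamma}$.

Initially all inputs are undecided. Starting from the first $j$ with $2^{-j}\le h_0$, wave $j$ proceeds as follows.
\begin{enumerate}
\item In each dyadic cell of side $2^{-j}$ that contains an undecided input, run such a design and fit $\hat f$.
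\item Rule out each undecided $x$ with $\dist(\hat f(x),\mathcal A)>e_j$.
\item Permanently retain each remaining undecided $x$ with $\dist(\hat f(x),\mathcal U)>e_j$.
\end{enumerate}

The difficulty of an input is measured by its margin,
\[
\mu(x)=\max\{\dist(f(x),\mathcal A),\ \dist(f(x),\mathcal U)\}\ge\epsilon/2.
\]
Let $\mathcal N_j$ be the number of dyadic cells of side $2^{-j}$ that contain a point with $\mu(x)\le2^{-j\gamma}$, and let $\mathcal N(f)=\max_{j\ge0}\mathcal N_j$.

\begin{theorem}\label{thm:hm}
\begin{enumerate}
\item[(a)] For every $f\in\F(M)$, the procedure stops with a valid NROY space after at most $C_M\log(1/\epsilon)$ waves and at most $C_M(1+\mathcal N(f))\log^2(1/\epsilon)$ runs.
\item[(b)] Suppose that $r\le\beta s$ and that $\|u\|_\beta\le M_1$ on $\mathcal A\cup\mathcal U$. Put $M'=C(1+M+M_1)$. Consider any procedure that, for each simulator in $\F(M')$, returns a valid NROY space with probability at least $3/4$. For \emph{every} $f\in\F(M)$, its expected number of runs is at least $c\,\mathcal N(f)$.
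\end{enumerate}
\end{theorem}

The proof is in \ref{pf:hm}. Similar instance-dependent bounds are known for certified optimisation of scalar Lipschitz functions \citep{bachoc}. Under the conditions of (b), our procedure run with the bound $M'$ is optimal up to a factor $\log^2(1/\epsilon)$ for each $f\in\F(M)$ with $\mathcal N(f)\ge1$.

As an illustration, suppose that there is a best input $x^*$ with $\mu(x)\ge c|x-x^*|^{\kappa}$ for some $0<\kappa\le\gamma$. Then $\mathcal N(f)$ is bounded, and $O(\log^2(1/\epsilon))$ runs suffice.

\section{Discussion}\label{sec:discussion}

We have shown that moving features can be emulated from simulator output alone, at a rate governed by the smoothness of their motion and amplitude. The emulator does not depend on how fields are compared, so the criterion can be changed without refitting and no pre-image problem arises. The design matters as much as the emulator, since equally spaced levels can make a high rate impossible.

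The additivity in \eqref{model} cannot simply be dropped. Take $m=1$ and multiply two layers, to obtain $\mathbf 1_{[-1/4,0]}(y)\,\mathbf 1_{[0,1/4]}(y-\xi(x))$ with $\xi(x)=c(|x-x^\circ|^2-\rho^2)$. This field vanishes unless $|x-x^\circ|<\rho$, and its norm at $x^\circ$ is $c^{1/2}\rho$. When one layer can hide another, no design of size $n$ gives a uniform error of smaller order than $n^{-1/d}$, however smooth the motion. For such simulators \eqref{oracle} remains true, and it gives high accuracy on the cells where a layered approximation is good.

Our results concern rates, and we have not tested the method numerically. The constant $C_0$ comes from an ascending chain argument. We have no explicit bound for it, and it may be very large. The search over warps is polynomial in $n$ but has a large exponent, although Corollary~\ref{cor}(b) allows any successful heuristic fit to be used in its place. Finally, for exact outputs and specially chosen designs, a logarithmic gap remains between Theorems~\ref{thm:main} and \ref{thm:lower}(a).

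\appendix
\section{Appendix: Proofs}

\subsection{Preliminaries}

Let $\Pi_J$ be the orthogonal projection onto frequencies of norm at most $J$.

\begin{lemma}\label{lem:fourier}
For $J\ge1$ we have $\|b-\Pi_Jb\|+J^{-1}\|\nabla\Pi_Jb\|\le CJ^{-\beta}\|b\|_\beta$. If a diffeomorphism $\tau$ of $\T$ and its inverse are $C$-Lipschitz, then $\|b\circ\tau\|_\beta\le C'\|b\|_\beta$.
\end{lemma}

\begin{proof}
The average of $|e^{2\pi ik\cdot v}-1|^2$ over $|v|\le1/J$ is at least $c\min(1,|k|/J)^2$. Parseval's identity gives the first claim. Composition with $\tau$ is bounded on $L^2$ and on $H^1$. For $0<|v|\le1$, split $b$ at frequency $J=1/|v|$ to get
\[
\|(b\circ\tau)(\cdot+v)-b\circ\tau\|\le C\|b-\Pi_Jb\|+C|v|\,\|\nabla\Pi_Jb\|\le C|v|^\beta\|b\|_\beta.
\]
The case $|v|>1$ is immediate.
\end{proof}

We use three elementary properties of the weights.
\begin{enumerate}
\item[(W1)] Suppose a diffeomorphism $\tau$ moves points by at most $Ch$ and has Jacobian at least $1/C$. Then $1+|\tau(y)-y_0|/h$ is comparable to $1+|y-y_0|/h$, and so $\|u\circ\tau\|_w\le C'\|u\|_w$.
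\item[(W2)] For every $y$, $\ \sum_{y_0}w_{y_0}(y)(1+|y-y_0|/h)^{2p}\le C$.
\item[(W3)] On the box $y_0+[0,h)^m$ we have $w_{y_0}\ge c$.
\end{enumerate}

For the lower bounds, fix a smooth $\psi:\R^d\to[0,1]$ that equals $1$ on the ball of radius $1/2$ and vanishes outside the open unit ball. Given $x^\circ$, put $\psi_\rho(x)=\psi((x-x^\circ)/\rho)$. For integers $J\ge1$, let $b_J(y)=\frac18J^{-\beta}\cos(2\pi Jy_1)$. Then $\|b_J\|_\beta\le1$, and with $\mathbf e$ the first coordinate vector,
\begin{equation}\label{shift}
\|b_J(\cdot+t\mathbf e)-b_J\|=2|\sin(\pi Jt)|\,\|b_J\|.
\end{equation}
We write $x_{(1)}$ for the first coordinate of $x$.

\subsection{Proof of Theorem \ref{thm:standard}}\label{pf:standard}

(a) Let $e=\min(d,m)$ and $J=\lceil n^{1/e}\rceil$. Let primes denote the first $e$ coordinates, and put
\[
f(x)(y)=cJ^{-\beta-e/2}\sum_{k\in\{1,\dots,J\}^e}\cos\big(2\pi k\cdot(y'+x')\big).
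\]
This is a translated pattern, and it lies in $\F$ if $c$ is small. Its norm does not depend on $x$ and is of order $J^{-\beta}$. The operator $\int f(x)\otimes f(x)\,dx$ has $2J^e\ge2n$ equal nonzero eigenvalues. Hence $\int\dist(f(x),V)^2dx\ge\frac12\|f(0)\|^2$.

(b) Choose $x^\circ\in\X$ at distance at least $\rho=cn^{-1/d}$ from the design, and let $J=\lceil\rho^{-1-\delta}\rceil$. For $v\in[-1/d,1/d]^d$, the simulator
\[
f_v(x)=b_J\big(\cdot+(v\cdot(x-x^\circ))\,\mathbf e\big)
\]
lies in $\F$ and satisfies $f_v(x^\circ)=b_J$. Average $f_v$ against a smooth even probability density on this cube. The result is $\bar f(x)=\Psi(J(x-x^\circ))\,b_J$, where $\Psi$ is a Schwartz function with $|\Psi|\le1$.

Let $f_*=(1-\psi_\rho)\bar f$. The derivatives of its scalar factor, up to order $r$, are at most $C_aJ^r(J\rho)^{-a}$ for every $a$. So $f_*\in\F$ for large $n$. Also $f_*=\bar f$ on the design, and $f_*(x^\circ)=0$.

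Let $u$ be the prediction at $x^\circ$ from these common data, and let $\Delta$ be the worst-case error. Since the emulator is affine, averaging over $v$ gives $\|u-b_J\|\le\Delta$. The simulator $f_*$ gives $\|u\|\le\Delta$. Hence $\Delta\ge\|b_J\|/2$.

(c) Let the translate be $t+J^{-1}\Z$, with $0\le t<1$. The simulators $b_J$ and $b_J(\cdot+(x_{(1)}-t)\mathbf e)$ lie in $\F$ and agree on the design. By \eqref{shift} they differ by $2\|b_J\|$ when $x_{(1)}=t\pm1/(2J)$, and one of these two values lies in $[0,1]$. \qed

\subsection{Proof of Result \ref{res:remez}}\label{pf:remez}

We first prove an algebraic identity. Let $\Fr$ be the free group on $g_1,\dots,g_R$, and let $\deg:\Fr\to\Z$ be the homomorphism with $\deg g_k=1$ for all $k$. Write $\Fr_1=\Fr$ and $\Fr_{j+1}=[\Fr,\Fr_j]$.

\begin{lemma}\label{lem:algebra}
For all $R,p\ge1$ and $j_*\ge2$ there is an element
\[
E=1-\sum_{\omega\in W}c_\omega\,\omega
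\]
of the group ring $\Z[\Fr]$, with $W$ a finite set of words of strictly positive degree, that has the following property. For each $k$ there is a $D_k\in\Z[\Fr]$ such that $E-D_k(1-g_k)^p$ is a finite integer combination of elements $\omega-\omega\nu$ with $\omega\in\Fr$ and $\nu\in\Fr_{j_*}$.
\end{lemma}

\begin{proof}
The group $\Gamma=\Fr/\Fr_{j_*}$ is finitely generated and nilpotent, hence polycyclic. The degree is well defined on $\Gamma$, and its kernel $\Gamma_0$ is also polycyclic. The theorem of \citet{hall} states that the integral group ring of a polycyclic group is left Noetherian. So $\mathcal R=\Z[\Gamma_0]$ is left Noetherian.

Consider the left $\Z[\Gamma]$-modules
\[
\mathcal M_k=\Z[\Gamma]\big/\Z[\Gamma](1-g_k)^p,\qquad \mathcal M=\bigoplus_{k=1}^R\mathcal M_k.
\]
Every element of $\Gamma$ lies in $\Gamma_0g_k^i$ for some $i\in\Z$. The leading and constant coefficients of $(1-g_k)^p$ are $\pm1$. Therefore $\mathcal M_k$ is generated over $\mathcal R$ by the classes of $1,g_k,\dots,g_k^{p-1}$, and $\mathcal M$ is a Noetherian $\mathcal R$-module.

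Let $v=(1,\dots,1)\in\mathcal M$. The increasing chain of submodules $\sum_{i=0}^{j}\mathcal Rg_1^{-i}v$ stabilises. So for some $\ell\ge1$ and $u_i\in\mathcal R$ we have $g_1^{-\ell}v=\sum_{i=0}^{\ell-1}u_ig_1^{-i}v$. Multiplying on the left by $g_1^\ell$ shows that
\[
\bar E=1-\sum_{i=0}^{\ell-1}g_1^\ell u_ig_1^{-i}
\]
annihilates $v$. That is, $\bar E\in\Z[\Gamma](1-g_k)^p$ for every $k$. The $i$th term of the sum involves only group elements of degree $\ell-i\ge1$.

Lift $\bar E$ term by term to $E\in\Z[\Fr]$. The kernel of $\Z[\Fr]\to\Z[\Gamma]$ is spanned by the elements $\omega-\omega\nu$, and the lemma follows.
\end{proof}

This chain argument is the one used to show that monic polynomials over a Noetherian ring form an Ore set \citep{resco}.

\begin{proof}[Proof of Result \ref{res:remez}]
Apply Lemma~\ref{lem:algebra} with $R=2K$ and $j_*=(p+1)(m+2)$. Fix $E$, the $D_k$ and the finite combinations that it provides, and let $\ell\ge1$ bound the degrees of the words in $W$. These objects depend only on $K$, $p$ and $m$.

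\emph{Step 1: an action of $\Fr$.} The displacement in \eqref{dictionary} vanishes at $x=x_0$. Multiply it by a smooth cutoff in $x-x_0$ that equals $1$ near $0$ and has a sufficiently small support, independent of $h$. For small $h$ this changes nothing on $B$, and the $y$-derivative of the displacement now has norm at most $1/2$ for all $x\in\R^d$. So
\[
\Sigma_k(x,y)=(x,\sigma_x^{\theta_k}(y))
\]
is a diffeomorphism of $\R^d\times\T$. Each derivative of $\Sigma_k^{\pm1}$ is bounded uniformly in $h$, $x_0$, $y_0$ and $\theta$.

For $|t|\le\sqrt d\,h$, put
\[
T_t(x,y)=(x+t,y),\qquad S_k=\Sigma_k^{-1}\circ T_t\circ\Sigma_k.
\]
Let $\Fr$ act linearly on functions by $g_kF=F\circ S_k$. Each word then acts as $\omega F=F\circ S_\omega$, where $S_\omega$ is a composition of maps $S_k^{\pm1}$. It has the form
\[
S_\omega(x,y)=\big(x+(\deg\omega)t,\ \tau_{\omega,x}(y)\big),
\]
with $\tau_{\omega,x}$ a diffeomorphism of $\T$.

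The $k$th layer of $G$ is the function $F_k=q_k\circ\Sigma_k$, and $g_k^iF_k=q_k\circ T_{it}\circ\Sigma_k$. Since $q_k$ is a polynomial in $x$ of degree less than $p$, its $p$th difference vanishes. Thus
\begin{equation}\label{kill}
(1-g_k)^pF_k=0.
\end{equation}

\emph{Step 2: commutators are small.} We lift all maps to $\R^{d+m}$. Let $\mathsf N_j$ be the set of words $\omega$ such that, for every $i$,
\[
\|S_\omega-\id\|_{C^i}\le C_{\omega,i}h^j
\]
uniformly in $h,x_0,y_0,\theta,t$. By the chain rule, $\mathsf N_j$ is a subgroup. Also
\[
S_k-\id=\int_0^1D\Sigma_k^{-1}\big(\Sigma_k+u(t,0)\big)\,(t,0)\,du,
\]
so $\mathsf N_1=\Fr$. If $P=\id+a$ and $P'=\id+b$ correspond to words in $\mathsf N_1$ and $\mathsf N_j$, then
\[
P\circ P'-P'\circ P=\int_0^1Da(\id+ub)\,b\,du-\int_0^1Db(\id+ua)\,a\,du.
\]
This is $O(h^{j+1})$ in every $C^i$ norm. Composing on the right with $(P'\circ P)^{-1}$ shows that $[\Fr,\mathsf N_j]\subset\mathsf N_{j+1}$. By induction, $\Fr_j\subset\mathsf N_j$ for all $j$.

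\emph{Step 3: an extrapolation formula.} Let $x\in B$, $\omega\in\Fr$ and $\nu\in\Fr_{j_*}$. Then
\[
\big((\omega-\omega\nu)F_k\big)(x,y)=F_k(S_\omega(x,y))-F_k\big(S_\nu(S_\omega(x,y))\big).
\]
The two points on the right have the same first component, which is within $C_\omega h$ of $x_0$. By Step 2, their second components differ by at most $C_\nu h^{j_*}$. The frequency restriction and the Cauchy--Schwarz inequality give $|\nabla_yF_k|\le C_\omega h^{-p(1+m/2)}|q|$ at that first component. Since
\[
2j_*-p(m+2)=(p+2)(m+2)\ge2p+m,
\]
the difference is at most $C_{\omega,\nu}\lambda^{1/2}|q|$.

By \eqref{kill} and Lemma~\ref{lem:algebra}, $EF_k$ is a fixed finite combination of such differences. The element $E$ is the same for every $k$, so we may sum over $k$. For $x\in B$ and $y\in\T$ this gives
\begin{equation}\label{extrapolate}
\Big|G(x)(y)-\sum_{\omega\in W}c_\omega\,G\big(x+(\deg\omega)t\big)(\tau_{\omega,x}(y))\Big|\le C\lambda^{1/2}|q|.
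\end{equation}
Each $\tau_{\omega,x}$ is within $Ch$ of the identity in $C^1$, so (W1) applies for small $h$. All the degrees in \eqref{extrapolate} lie between $1$ and $\ell$. Hence
\[
\|G(x)\|_w^2\le C\sum_{i=1}^\ell\|G(x+it)\|_w^2+C\lambda|q|^2.
\]

\emph{Step 4: averaging.} Take $t=(x'-x)/\ell$, with $x'$ uniform in $B$. For $1\le i\le\ell$, the point $x+it$ is uniform on a subcube of $B$ of volume at least $(h/\ell)^d$. Taking expectations gives \eqref{remez}.
\end{proof}

\subsection{Proof of Result \ref{res:norming}}\label{pf:norming}

We use the matrix Chernoff inequality \citep[Theorem 1.1]{tropp} in the following form. Let $Z_1,\dots,Z_N$ be independent positive semidefinite $D\times D$ matrices with $\E Z_i=I$ and $\|Z_i\|\le b$. Then $N^{-1}\sum_iZ_i\succeq I/2$, except with probability at most $De^{-N/(8b)}$.

Fix a site and $\theta\in\Theta^{2K}$. The coefficients $q$ form a space of dimension $D\le Ch^{-pm}$. Let $V(x)$ be the matrix of the quadratic form $q\mapsto\|G(x)\|_w^2+\lambda|q|^2$, and let $\bar V$ be its average over $B$. Then $\bar V$ is positive definite, and Result~\ref{res:remez} gives $V(x)\preceq(C_0+1)\bar V$.

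Apply the inequality to $Z_i=\bar V^{-1/2}V(x_i)\bar V^{-1/2}$. Except with probability $De^{-cN}$, we obtain $N^{-1}\sum_iV(x_i)\succeq\bar V/2$. Together with \eqref{remez}, this is \eqref{norming}. There are at most $h^{-C}$ pairs $(y_0,\theta)$, so a union bound completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{pf:main}

Fix a cell with a norming design, and let $Y_i=f(x_i)+\varepsilon_i$. For each site define
\[
\Xi_{y_0}=\sup\Big\{\frac1N\sum_{i=1}^N\langle\varepsilon_i,G(x_i)\rangle_w:\ G\text{ a $2K$-layer candidate with }\mathcal Q(G)\le1\Big\}.
\]

\begin{lemma}\label{lem:oracle}
For every map $f$, $\ \sup_{x\in B}\|\hat f(x)-f(x)\|^2\le C\mathcal E_B(f)^2+C\sum_{y_0}\Xi_{y_0}^2$.
\end{lemma}

\begin{proof}
Fix a site and a $K$-layer candidate $G$. Let $\mathcal C(G)$ denote \eqref{fit} with $f(x_i)$ in place of $Y_i$. The difference $\hat G-G$ is a $2K$-layer candidate with coefficients $(\hat q,-q)$. Write $\mathcal Q=\mathcal Q(\hat G-G)$ and $\Xi=\Xi_{y_0}$.

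Expanding the squares in the minimising property of $\hat G$ gives $\mathcal C(\hat G)\le\mathcal C(G)+2\Xi\mathcal Q^{1/2}$. Therefore
\[
\mathcal Q\le2\mathcal C(\hat G)+2\mathcal C(G)\le4\mathcal C(G)+4\Xi\mathcal Q^{1/2},
\]
and so $\mathcal Q\le8\mathcal C(G)+16\Xi^2$. By \eqref{norming}, for every $x\in B$,
\[
\|\hat G(x)-f(x)\|_w^2\le C\big(\|G(x)-f(x)\|_w^2+\mathcal C(G)+\Xi^2\big).
\]
Now choose one $G$ at each site and sum over the sites. By (W3), the sum of the left sides is at least $c\|\hat f(x)-f(x)\|^2$. Each of the first two sums on the right is at most the supremum in the definition of $\mathcal E_B(f)^2$. Taking the infimum over the choices proves the lemma.
\end{proof}

\begin{lemma}\label{lem:approx}
If $f\in\F(M)$ and $h\le h_0$, with $h_0$ small enough, then $\mathcal E_B(f)\le CMh^\gamma$.
\end{lemma}

\begin{proof}
It suffices to approximate a single layer $a(x)\circ\sigma_x$ by one-layer candidates. Put
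\[
b(x)=a(x)\circ\sigma_{x_0},\qquad \tilde\sigma_x=\sigma_{x_0}^{-1}\circ\sigma_x=\id+\tilde\xi(x,\cdot),
\]
so that the layer equals $b(x)\circ\tilde\sigma_x$. By Lemma~\ref{lem:fourier}, $b$ is an amplitude of size $CM$. The derivatives of $\tilde\xi$ up to order $s$ are bounded by a constant $L'$ that depends only on $d,m,p,L$, and $\tilde\xi(x_0,\cdot)=0$. We require $\Lambda\ge L'+1$.

At the site $y_0$, obtain $\theta$ by rounding the Taylor coefficients of $\tilde\xi$ at $(x_0,y_0)$ of total order less than $s$, and setting the others to zero. The coefficients with $\alpha=0$ vanish, so $\theta\in\Theta$. For $x\in B$ and all $y$, Taylor's theorem gives
\begin{equation}\label{warperror}
|\tilde\sigma_x(y)-\sigma_x^\theta(y)|\le Ch^s(1+|y-y_0|/h)^s.
\end{equation}
For $|y-y_0|>1/8$ this holds because the left side is bounded. Since $s\ge2$, both $\tilde\sigma_x$ and $\sigma_x^\theta$ are within $Ch$ of the identity in $C^1$. So are the maps $\tau_u=(1-u)\tilde\sigma_x+u\sigma_x^\theta$ for $0\le u\le1$, and (W1) applies to all of them.

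Let $\bar b(x)=\Pi_Jb(x)$ with $J=h^{-s}$. Let $q$ be the Taylor polynomial of $\bar b$ at $x_0$ of degree $r-1$. This is a candidate amplitude with $|q|\le CM$, and we use it at every site. For $x\in B$,
\[
\|b(x)-\bar b(x)\|\le CMh^{\beta s},\qquad h^s\|\nabla\bar b(x)\|\le CMh^{\beta s},\qquad \|\bar b(x)-q(x)\|\le CMh^r,
\]
where the first two bounds come from Lemma~\ref{lem:fourier}. Suppressing $x$, write
\[
b\circ\tilde\sigma-q\circ\sigma^\theta=(b-\bar b)\circ\tilde\sigma+(\bar b\circ\tilde\sigma-\bar b\circ\sigma^\theta)+(\bar b-q)\circ\sigma^\theta.
\]
By (W1) and (W2), the squared weighted norms of the first and third terms sum over the sites to at most $CM^2h^{2\gamma}$. By \eqref{warperror}, the middle term is bounded at $y$ by
\[
Ch^s(1+|y-y_0|/h)^s\int_0^1|\nabla\bar b|(\tau_u(y))\,du.
\]
Changing variables as in (W1), its squared weighted norm is at most
\[
Ch^{2s}\int_\T w_{y_0}(y)(1+|y-y_0|/h)^{2s}|\nabla\bar b(y)|^2\,dy.
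\]
By (W2), these bounds sum to at most $Ch^{2s}\|\nabla\bar b\|^2\le CM^2h^{2\beta s}$. Finally, the penalties sum to $h^{-m}\lambda|q|^2\le CM^2h^{2p}\le CM^2h^{2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $A=\max(24,8C_1)$. There are at most $n$ cells, and $1/h\le n$. By the binomial Chernoff bound, every cell contains $N\ge nh^d/2$ runs, except with probability $n^{-2}$. Given the cell to which each run belongs, the runs are independent and uniform within their cells. By Result~\ref{res:norming} with $\delta=n^{-3}$, all these designs are norming, except with further probability $n^{-2}$.

Condition on such a design, and fix a cell, a site and $\theta\in\Theta^{2K}$. Give the coefficient space the Euclidean norm $\mathcal Q^{1/2}$. By \eqref{norming}, the linear maps $P_i:q\mapsto G(x_i)\in L^2(w)$ have norm at most $(2C_0)^{1/2}$. The supremum over $q$ in the definition of $\Xi_{y_0}$ is the norm of the centred Gaussian vector $Z=N^{-1}\sum_iP_i^*\varepsilon_i$, and
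\[
\E|Z|^2\le v_{y_0}:=\frac{2C_0}{N^2}\sum_{i=1}^N\E\|\varepsilon_i\|_{w_{y_0}}^2.
\]
By (W2), $\sum_{y_0}v_{y_0}\le C\varsigma^2/N$.

If $v_{y_0}=0$ then $Z=0$. Otherwise, diagonalising the covariance and applying Jensen's inequality gives $\E\exp(|Z|^2/(4v_{y_0}))\le\sqrt2$. There are at most $n^C$ choices of cell, site and $\theta$. So, except with probability $n^{-2}$, we have $\Xi_{y_0}^2\le Cv_{y_0}\log n$ for all cells and sites. In every cell it follows that
\[
\sum_{y_0}\Xi_{y_0}^2\le C\varsigma^2\frac{\log n}{nh^d}.
\]
The three exceptional events do not involve $f$, and their total probability is at most $1/n$. Lemmas~\ref{lem:oracle} and \ref{lem:approx} now give the two bounds. The stated rates follow on taking $h$ of order $(\log n/n)^{1/d}$ and $(\log n/n)^{1/(2\gamma+d)}$ respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that the design points are distinct, as they are almost surely. Let $\tilde f$ equal the altered outputs at the design points, and $f$ elsewhere. By (W2), $\mathcal E_B(\tilde f)\le\mathcal E_B(f)+C\eta$. Applying \eqref{oracle} to $\tilde f$ proves (a).

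For (b), the outputs $f(x_i)$ are also outputs of $g$ with errors of norm at most $\eta$. By (a), the same emulator is within $C(Mh^\gamma+\eta)$ of both $f$ and $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{pf:lower}

For $0<\rho<1$, let $J=\lceil\rho^{-s}\rceil$. With $c$ small, define
\[
\begin{array}{lll}
f_0=0, & f_{x^\circ}(x)=c\rho^r\psi_\rho(x), & \text{if }\gamma=r,\\[2pt]
f_0=b_J, & f_{x^\circ}(x)=b_J(\cdot+c\rho^s\psi_\rho(x)\mathbf e), & \text{otherwise.}
\end{array}
\]
These simulators lie in $\F$, and they agree outside the ball of radius $\rho$ about $x^\circ$. Using \eqref{shift} in the second case, their difference has norm at most $C\rho^\gamma$ everywhere and at least $c'\rho^\gamma$ at $x^\circ$. All their values lie in the span of $1$, $\cos2\pi Jy_1$ and $\sin2\pi Jy_1$.

(a) Take $4n$ disjoint balls in $\X$ with radius $\rho$ of order $n^{-1/d}$. When the procedure is applied to $f_0$, one of these balls receives no run with probability at least $3/4$. On that event, with the same random seed, the procedure returns the same emulator for the corresponding $f_{x^\circ}$. The two expected errors therefore sum to at least $\frac34c'\rho^\gamma$.

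For the random design, divide $\X$ into $T$ equal cubes with $2n/\log n\le T\le Cn/\log n$. The number of empty cubes has mean $T(1-1/T)^n\to\infty$. Its variance is at most its mean, since the indicators are negatively correlated. So some cube is empty with probability tending to one, and we use its inscribed ball.

(b) Let $\rho=c_1(\log n/n)^{1/(2\gamma+d)}$, and take $T\ge c\rho^{-d}$ disjoint balls of radius $\rho$ in $\X$. Let the noise be isotropic Gaussian on the three-dimensional span above, with variance $\varsigma^2/3$ in each direction. The Kullback--Leibler divergence of the data under $f_{x^\circ}$ from the data under $f_0$, averaged over the $T$ centres, is at most $Cn\rho^{2\gamma}/(T\varsigma^2)$. This is at most $\frac14\log T$ if $c_1$ is small and $n$ is large.

By Fano's inequality, a uniformly chosen centre is misidentified with probability at least $1/2$. The $T$ simulators are $c'\rho^\gamma$ apart in the uniform norm, which proves the claim.

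(c) Here $\gamma=r$. Choose $c_2>0$ so that
\[
f_0(x)(y)=c_2\rho^r\psi_\rho(x)\cos(2\pi Jy_1)
\]
is an amplitude of size $1$ whenever $\rho<1$ and $J\le\rho^{-r/\beta}$. Define $\rho$ by $c_2\rho^r=2\kappa\eta$, and put $Q=\lceil9\kappa\rceil$ and $J_0=\lceil1/\rho\rceil$.

Suppose that a ball in $\X$, with centre $x^\circ$ and radius $\rho$, contains $k$ design points, where $2Q^k\le\rho^{1-r/\beta}$. By Dirichlet's simultaneous approximation theorem there is an integer $1\le J_1\le Q^k$ such that $J_1J_0(x_{(1)}-x^\circ_{(1)})$ is within $1/Q$ of an integer at each of these points. Set $J=J_0J_1$, so that $1/\rho\le J\le\rho^{-r/\beta}$. Both $f_0$ and
\[
f_1(x)=f_0(x)\big(\cdot+(x_{(1)}-x^\circ_{(1)})\mathbf e\big)
\]
belong to $\F$, and
\[
\|f_1(x)-f_0(x)\|=2\sqrt2\,\kappa\eta\,\psi_\rho(x)\,\big|\sin\pi J(x_{(1)}-x^\circ_{(1)})\big|.
\]
This is at most $\eta$ on the design. At $x=x^\circ+\mathbf e/(2J)$ it exceeds $2\kappa\eta$. No emulator can then have error at most $\kappa\eta$ for both simulators.

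Since $r>\beta$, every such ball must contain at least $c_\kappa\log(1/\eta)$ design points when $\eta$ is small. There are at least $c\rho^{-d}$ disjoint balls, which gives the bound. \qed

\subsection{Proof of Theorem \ref{thm:hm}}\label{pf:hm}

(a) In wave $j$ the emulator has error at most $e_j$ on the cells in use. So an input in $f^{-1}(\mathcal A)$ is never ruled out, and an input in $f^{-1}(\mathcal U)$ is never permanently retained. An input that is still undecided after wave $j$ has $\mu(x)\le2e_j$. Since $\mu\ge\epsilon/2$, none remains once $4e_j<\epsilon$. This proves validity and the bound on the number of waves.

Choose an integer $k\ge0$, depending on $M$, such that $2e_j\le2^{-(j-k)\gamma}$ for all $j$. For $j\ge k$, every cell used in a subsequent wave $j+1$ lies inside one of the cells counted by $\mathcal N_{j-k}$. There are therefore at most $2^{d(k+1)}\mathcal N(f)$ of them. The remaining waves, including the first, use at most $C_M$ cells. Each cell receives at most $C_M\log(1/\epsilon)$ runs, and summing over the waves gives the result.

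(b) Fix $j$ and let $\rho=2^{-j}$. In each cell counted by $\mathcal N_j$, choose $x^\circ$ with $\mu(x^\circ)\le\rho^r$. Choose $u^+\in\mathcal A$ and $u^-\in\mathcal U$ within $2\rho^r$ of $f(x^\circ)$. Define $f^\pm$ by adding
\[
\psi_\rho(x)\,\big(u^\pm-f(x^\circ)\big)\circ\sigma_{1,x^\circ}^{-1}
\]
to the first amplitude of $f$. The derivatives of this term up to order $r$ have norm at most $C$. By Lemma~\ref{lem:fourier}, its $\|\cdot\|_\beta$ norm is at most $C(M+M_1)$. So $f^\pm\in\F(M')$. Moreover $f^\pm(x^\circ)=u^\pm$, and $f^\pm=f$ outside the ball of radius $\rho$ about $x^\circ$.

Consider the event that the procedure, applied to $f$, stops without making a run in this ball. On this event, with the same random seed, it returns the same set for $f^+$ and $f^-$. That set is invalid for at least one of them, so the event has probability at most $1/4+1/4$. We may assume that the procedure stops almost surely on $f$, since otherwise its expected cost is infinite. The expected number of runs in the ball is then at least $1/2$.

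Each input lies in at most $C$ of these balls. The expected total is therefore at least $c\,\mathcal N_j$, and we maximise over $j$. \qed

\end{document}
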